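# The lengths of iterated envelopes of open sets in dual Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Kalenda and Maestre showed that, in the dual of a separable non-quasi-reflexive space, the iterated envelopes of an absolutely convex open set can stabilize at any countable successor ordinal. We determine, for every Banach space, exactly which countable ordinals occur for absolutely convex, convex and bounded balanced open sets. For separable spaces the classification is complete. In particular, the dual of every non-reflexive space contains convex sets whose weak\* derived sets stabilize at any prescribed countable limit ordinal, which settles a problem left open by Ostrovskii and Silber. We also answer the remaining questions of García, Kalenda and Maestre, and find the sharp bound for uncountable lengths.

## 1. Introduction

Let $X$ be a real or complex Banach space and $B$ the open unit ball of $X^*$. We write $\overline E^{\,*}$ for the weak\* closure. Unqualified topological terms refer to the norm. The space $X$ is *quasi-reflexive* if $\dim X^{**}/X<\infty$.

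Let $U\subset X^*$ be open. A set $E$ is *$U$-bounded* if it is bounded and $E+rB\subset U$ for some $r>0$. The *envelope* of $U$ is the open set
$$\widetilde U=\bigcup\{\overline E^{\,*}:E\text{ is }U\text{-bounded}\}.$$
This operation is monotone and preserves boundedness, convexity and balancedness. Put $U^{[0]}=U$ and $U^{[\beta+1]}=\widetilde{U^{[\beta]}}$, and take unions at limit ordinals. The *length* of $U$ is the least $\alpha$ with $U^{[\alpha+1]}=U^{[\alpha]}$.

The set $U$ is *boundedly regular* if every $\widetilde U$-bounded set lies in the weak\* closure of a $U$-bounded set. Its length is then at most $1$. For complex $X$, $H_{w^*u}(U)$ is the algebra of holomorphic functions on $U$ that are uniformly weak\* continuous on $U$-bounded sets. Such functions are bounded on $U$-bounded sets.

The *weak\* derived set* of $A\subset X^*$ is $A^{(1)}=\bigcup_n\overline{A\cap nB}^{\,*}$. Its iterates $A^{(\beta)}$ are defined in the same way. The *order* of $A$ is the least $\alpha$ with $A^{(\alpha+1)}=A^{(\alpha)}$.

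We use three results of García, Kalenda and Maestre [GKM, Theorem 3.1, Proposition 3.4, Theorem 5.1].

- **(G1)** If $U$ is open and convex, then $U^{[\beta]}=\operatorname{int}U^{(\beta)}$.
- **(G2)** If $A$ is convex, then $(A+B)^{[\beta]}=A^{(\beta)}+B$.
- **(G3)** If $U$ is open and absolutely convex, then every $f\in H_{w^*u}(U)$ extends to an element of $H_{w^*u}(\widetilde U)$ if and only if $U$ is boundedly regular.

### Previously known results

By [GKM, Theorem 4.2], if $X$ is separable and not quasi-reflexive, every countable successor ordinal is the length of an absolutely convex open set. The examples are unbounded sets $E+B$, where $E$ is a subspace constructed by Ostrovskii [O1]. For separable $X$, the order of a subspace is never a limit ordinal (Godun; see [O4, Remark 2.4]).

Ostrovskii [O2] answered Questions 6.3(a) and 6.5 of [GKM]. In particular, he showed that absolutely convex sets have order at most $1$ when $X$ is quasi-reflexive. After work of Silber [S1], he proved that for every non-reflexive $X$, every countable successor ordinal is the order of a convex set [O3]. Whether a convex set can have countable limit order is stated as an open problem in [S2]. I know of no later solution.

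For bounded balanced sets, [GKM, Question 6.1] asks whether the length can exceed $1$, and even whether bounded regularity can fail.

### New results

**Theorem A.** *The countable ordinals that occur as lengths of open subsets of $X^*$ are as follows. If $X$ is separable, no other lengths occur.*

| $X$ | absolutely convex | convex | bounded balanced |
|---|---|---|---|
| finite-dimensional | $0$ | $0$ | $0$ |
| reflexive, infinite-dimensional | $0$ | $0$ | all |
| quasi-reflexive, not reflexive | $0,1$ | all | all |
| not quasi-reflexive | all | all | all |

The new content of the table is the limit ordinals in the two convex columns and the entries "all" in the last column. It follows from the more precise results below.

**Theorem B.** *Let $1\le\alpha<\omega_1$. If $X$ is not reflexive, there is a convex open $U\subset X^*$ such that*
$$U^{[\beta]}=X^*\iff U^{(\beta)}=X^*\iff\beta\ge\alpha .$$
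*If $X$ is not quasi-reflexive, $U$ can be taken absolutely convex.*

This solves the limit-order problem in every non-reflexive space.

**Theorem C.** *Let $X$ be infinite-dimensional and $1\le\alpha<\omega_1$. The assertions about functions concern complex $X$.*

*(a) There is a bounded balanced open $U\subset X^*$ of length $\alpha$ such that no $U^{[\beta]}$ with $\beta<\alpha$ is boundedly regular. For every $\beta<\alpha$, some $f\in H_{w^*u}(U^{[\beta]})$ has no holomorphic extension to $U^{[\beta+1]}$ that is bounded on $U^{[\beta+1]}$-bounded sets.*

*(b) If $\alpha$ is a successor and $0<\varepsilon<1$, there is a balanced open $U\supset(1-\varepsilon)B$ of length $\alpha$ with $U^{[\alpha]}=B$.*

*(c) If $\alpha$ is a successor, there is a bounded balanced open $U$ of length $\alpha$ such that every $f\in H_{w^*u}(U)$ extends to an element of $H_{w^*u}(U^{[\alpha]})$.*

Part (a) answers Question 6.1 of [GKM]. Part (c), with $\alpha=2$, shows that (G3) fails for balanced sets, which answers Question 6.2.

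**Theorem D.** *$X$ is quasi-reflexive if and only if every absolutely convex open $U\subset X^*$ is boundedly regular. For complex $X$, this holds if and only if, for all such $U$, every element of $H_{w^*u}(U)$ extends to an element of $H_{w^*u}(\widetilde U)$.*

Together with Theorem B, this answers Question 6.3(b).

**Theorem E.** *Let $\kappa$ be an infinite cardinal. If $X$ has density at most $\kappa$, every open subset of $X^*$ has length less than $\kappa^+$. For $X=\ell_1(\kappa)$, every ordinal less than $\kappa^+$ is the length of an absolutely convex open set.*

We do not determine the uncountable lengths for each individual nonseparable space. Section 6 shows that the subspace method of [GKM] cannot prove Theorem B, and deals with Question 6.4.

## 2. The envelope in terms of polars

For $g\in X^{**}$ put $q(g)=\operatorname{dist}(g,X)$. For a weak\* compact convex set $C\subset X^{**}$ containing $0$, define
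$$h_C(y)=\max_{g\in C}\operatorname{Re}g(y),\qquad U_C=\{y\in X^*:h_C(y)<1\},$$
$$C'=\bigcap_{\varepsilon>0}\overline{\{g\in C:q(g)\le\varepsilon\}}^{\,*}.$$
By the bipolar theorem, every convex open $U\ni0$ equals $U_C$ for a unique $C$, and $U$ is absolutely convex exactly when $C$ is. The set $C'$ is weak\* compact and convex, and contains $C\cap X$. It is absolutely convex if $C$ is.

The next lemma is in the spirit of Dixmier's description of norming subspaces through their annihilators [O4, Theorem 2.9].

**Lemma 1.** *(a) Let $0<s<1$ and $M>0$. Suppose that $\|y\|\le M$ and*
$$\operatorname{Re}g(y)\le s+Mq(g)\qquad(g\in C).$$
*Then $y$ lies in the weak\* closure of the $U_C$-bounded set $E_{s,M}=\{z:h_C(z)\le s,\ \|z\|\le2M\}$.*

*(b) $\widetilde{U_C}=U_{C'}$.*

*Proof.* (a) The set $E_{s,M}$ is $U_C$-bounded because $h_C$ is Lipschitz. Suppose $y\notin\overline{E_{s,M}}^{\,*}$. Then some $x\in X$ satisfies $\operatorname{Re}y(x)>1$, while $\operatorname{Re}z(x)\le1$ for all $z\in E_{s,M}$. By the bipolar theorem and weak\* compactness,
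$$x=\frac\theta s\,g+\frac{1-\theta}{2M}\,k,\qquad g\in C,\quad k\in X^{**},\quad \|k\|\le1,\quad 0\le\theta\le1.$$
Hence $\theta q(g)/s\le(1-\theta)/(2M)$. This gives the contradiction
$$\operatorname{Re}y(x)\le\theta+\frac{M\theta q(g)}s+\frac{1-\theta}2\le1 .$$

(b) Let $y\in\overline E^{\,*}$, where $E\subset U_C\cap MB$. For $g\in C$ and $x\in X$ we have $\operatorname{Re}y(x)\le1+M\|g-x\|$. Therefore $\operatorname{Re}g(y)\le1+2Mq(g)$, and so $h_{C'}(y)\le1$. Since $\widetilde{U_C}$ is open, $h_{C'}<1$ on it.

Conversely, let $h_{C'}(y)<s<1$. By compactness there is $\varepsilon>0$ such that $\operatorname{Re}g(y)<s$ whenever $g\in C$ and $q(g)\le\varepsilon$. So (a) applies for large $M$. ∎

**Proof of Theorem D.** Let $X$ be quasi-reflexive and let $U=U_C$ be absolutely convex. The image of $C$ in the finite-dimensional space $X^{**}/X$ is absolutely convex, so it is a neighbourhood of $0$ in its span. Hence there is $L$ such that every $g\in C$ can be written as
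$$g=x+\tau k,\qquad x\in X,\quad k\in C,\quad \tau=Lq(g).$$
Here $x=g-\tau k\in(1+\tau)(C\cap X)\subset(1+\tau)C'$.

Let $E$ be $\widetilde U$-bounded. Then $(1+r)E\subset\widetilde U=U_{C'}$ for some $r>0$, so $h_{C'}\le s:=1/(1+r)$ on $E$. For $y\in E$ and $g\in C$,
$$\operatorname{Re}g(y)\le(1+\tau)s+\tau h_C(y)\le s+L(1+h_C(y))\,q(g).$$
Since $E$ is bounded, Lemma 1(a) gives a single $M$ with $E\subset\overline{E_{s,M}}^{\,*}$. Thus $U$ is boundedly regular.

The converse is [GKM, Theorem 4.7], and also follows from Theorem B. The last assertion follows from (G3). ∎

## 3. Proof of Theorem B

We treat two cases together. In the *convex case*, $X$ is not reflexive and $I=\{1\}$. In the *absolutely convex case*, $X$ is not quasi-reflexive and $I=\mathbb N$.

We borrow from Ostrovskii [O1, O3] the use of well-founded trees and of small bidual perturbations of vectors of $X$. The next lemma, proved by the classical alternating use of Goldstine's theorem, replaces the basic sequences used there.

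**Lemma 2.** *There are sequences $(z_{i,n})_n$ in the closed unit ball of $X$, functionals $\phi_i\in X^{***}$ vanishing on $X$ $(i\in I)$, and a weak\* closed subspace $N\subset X^{**}$ with the following properties. If $L_i$ is the set of weak\* cluster points of $(z_{i,n})_n$ in $X^{**}$, then:*

1. *$L_i-L_i\subset N$;*
2. *$\phi_i=\delta_{ij}$ on $L_j$, and $\phi_i=0$ on $N$;*
3. *$\|k\|\le4q(k)$ for $k\in N$.*

*Proof.* Using a biorthogonal system in $X^{**}/X$, choose $w_i\in X^{**}$ and $\psi_i\in X^{***}$ with $\|w_i\|\le1$, $\psi_i|_X=0$ and $\psi_i(w_j)=\delta_{ij}$. Put $z_{i,n}=0$ for $i>n$, and $F_0=\emptyset$. At step $n$, make the following choices for $i\in I$ with $i\le n$.

- Choose $f_{i,n}\in X^*$, with $\|f_{i,n}\|\le\|\psi_i\|$, that is within $1/n$ of $\psi_i$ at each $w_j$ ($j\le n$) and each $z_{j,m}$ ($m<n$).
- Choose a finite $F_n\subset X^*$ containing $F_{n-1}$, these $f_{i,n}$, and a set of unit vectors that $(1-1/n)$-norms $\operatorname{span}\{z_{j,m}:m<n\}$.
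- Choose $z_{i,n}\in X$, with $\|z_{i,n}\|\le1$, that is within $1/n$ of $w_i$ at each element of $F_n$.

Let $F=\bigcup_nF_n$, let $Z$ be the closed span of all the $z_{i,n}$, and put $N=Z^{\perp\perp}\cap F^\perp$. Every element of $L_i$ lies in $Z^{\perp\perp}$ and agrees with $w_i$ on $F$. This gives property 1.

Let $\chi_i$ be a weak\* cluster point of $(f_{i,n})_n$ in $X^{***}$. It vanishes on $Z$ and on $N$, and equals $\delta_{ij}$ on $L_j$. Put $\phi_i=\chi_i-\chi_i|_X$, viewing $\chi_i|_X\in X^*$ as an element of $X^{***}$. Since $\chi_i|_X\in Z^\perp$, we have $\phi_i=\chi_i$ on $Z^{\perp\perp}$. This gives property 2.

Let $k\in N$. The unit vectors in $F$ norm $Z$, so $\|z\|\le\|z-k\|$ for $z\in Z$. Hence $\|k\|\le2\operatorname{dist}(k,Z)$. Since $k$ annihilates $Z^\perp$, we also have $\operatorname{dist}(x,Z)\le\|x-k\|$ for $x\in X$. Hence $\operatorname{dist}(k,Z)\le2q(k)$, which gives property 3. ∎

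**The construction.** Define a tree $T\subset\mathbb N^{<\mathbb N}$ with ordinal labels $\rho$. The root has $\rho(\emptyset)=\alpha$. Nodes with label $0$ have no children. Every other node $t$ has children $t^\frown n$, $n\in\mathbb N$, whose labels are nondecreasing in $n$ and satisfy
$$\sup_n\big(\rho(t^\frown n)+1\big)=\rho(t).$$
Then $T$ is countable and has no infinite branch. We write $t\succeq u$ if $t$ extends $u$.

Put $c_\emptyset=0$, and choose distinct numbers $c_t>0$ for $t\ne\emptyset$ with $\sum_tc_t\le1$. Fix a map $i:T\to I$ that is injective in the absolutely convex case. Define
$$x_\emptyset=0,\qquad x_{t^\frown n}=x_t+c_tz_{i(t),n},\qquad K_t=x_t+c_tL_{i(t)}.$$
The $K_t$ are nonempty weak\* compact subsets of the closed unit ball of $X^{**}$, and $K_\emptyset=\{0\}$. They are pairwise disjoint by Lemma 2(2). We have $q\le c_t$ on $K_t$, and
$$\|g-x_{u^\frown n}\|\le\sum_{s\succeq u^\frown n}c_s\qquad(g\in K_t,\ t\succeq u^\frown n).\tag{1}$$
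For fixed $u$, the right side tends to $0$ as $n\to\infty$.

For $\beta\le\alpha$, let $T_\beta=\{t:\rho(t)\ge\beta\}$ and $K^\beta=\bigcup_{t\in T_\beta}K_t$. Let $C_\beta$ be the weak\* closed convex hull of $K^\beta$ in the convex case, and its weak\* closed absolutely convex hull in the other case. In Steps 1–3, fix $\beta<\alpha$.

**Step 1.** *$K^\beta$ is weak\* compact. Every weak\* open set containing $K^{\beta+1}$ contains $K_t$ for all but finitely many $t\in T_\beta$.*

Let a net $g_\nu\in K_{t_\nu}$, with $t_\nu\in T_\beta$, converge weak\* to $g$. Both assertions follow if we show that either $t_\nu$ is constant on a subnet or $g\in K^{\beta+1}$.

Pass to a universal subnet. Since $T$ has no infinite branch, there is a maximal $u$ such that $t_\nu\succeq u$ eventually. Unless $t_\nu=u$ eventually, we eventually have $t_\nu\succeq u^\frown n_\nu$, with $n_\nu\to\infty$. In that case $\rho(u)\ge\beta+1$, and (1) gives
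$$g=\lim_\nu\,(x_u+c_uz_{i(u),n_\nu})\in K_u\subset K^{\beta+1}.$$

**Step 2.** *$C_{\beta+1}\subset C_\beta'$.*

Let $t\in T_{\beta+1}$. Then $t^\frown n\in T_\beta$ for all large $n$. Choose $g_n\in K_{t^\frown n}$. Then $q(g_n)\to0$, and by (1) the set of weak\* cluster points of $(g_n)$ is $K_t$. So $K_t\subset C_\beta'$, and we may take closed hulls.

**Step 3.** *$C_\beta'\subset C_{\beta+1}$.*

Fix $y\in X^*$ and $s>h_{C_{\beta+1}}(y)\ge0$. It suffices to prove $h_{C_\beta'}(y)\le s$.

Fix points $g_t\in K_t$. By Step 1 there is a finite set $D\subset T_\beta\setminus\{\emptyset\}$ such that every $t\in T_\beta\setminus D$ satisfies $\operatorname{Re}g_t(y)<s$ in the convex case, and $|g_t(y)|<s$ in the absolutely convex case.

Every $g\in C_\beta$ is the weak\* barycentre of a Radon measure $\mu$ on $K^\beta$ with $\|\mu\|\le1$. In the convex case we take $\mu$ to be a probability. Put $a_t=\mu(K_t)$. Since $K_t\subset g_t+N$ and $N$ is weak\* closed,
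$$g=\sum_{t\in T_\beta}a_tg_t+k,\qquad k\in N,\qquad\sum_t|a_t|\le1.$$
The series converges in norm. In the absolutely convex case, $\phi_{i(t)}(g)=a_tc_t$. In the convex case, $\phi_1(g)=\sum_ua_uc_u\ge a_tc_t\ge0$.

Suppose $q(g)\le\varepsilon$. In both cases we obtain, for $t\ne\emptyset$,
$$|a_t|\le b_t(\varepsilon):=\min\{1,\ \varepsilon\|\phi_{i(t)}\|/c_t\}.$$
Lemma 2(3) then gives $\|k\|\le4\varepsilon+4\sum_{t\ne\emptyset}b_t(\varepsilon)c_t$. Therefore
$$\operatorname{Re}g(y)\le s+\|y\|\Big(\sum_{t\in D}b_t(\varepsilon)+4\varepsilon+4\sum_{t\ne\emptyset}b_t(\varepsilon)c_t\Big).$$
The right side does not depend on $g$, and tends to $s$ as $\varepsilon\to0$ by dominated convergence. This proves Step 3.

**Step 4.** Let $\lambda\le\alpha$ be a limit ordinal. The $K_t$ are disjoint, so $K^\lambda=\bigcap_{\beta<\lambda}K^\beta$. Now $h_{C_\beta}(y)$ is the maximum of $\operatorname{Re}g(y)$, respectively $|g(y)|$, over $K^\beta$. By compactness, $U_{C_\lambda}=\bigcup_{\beta<\lambda}U_{C_\beta}$.

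Put $U=U_{C_0}$. Lemma 1(b) and transfinite induction give $U^{[\beta]}=U_{C_\beta}$ for all $\beta\le\alpha$. We have $C_\alpha=\{0\}$. For $\beta<\alpha$, the set $T_\beta$ contains a child of the root, so $C_\beta\ne\{0\}$. Hence $U^{[\beta]}=X^*$ exactly when $\beta\ge\alpha$. The statement about $U^{(\beta)}$ follows from (G1). ∎

## 4. Balanced sets

We first construct a balanced set whose envelopes have holes near every point outside a slab until stage $\alpha$, when all the holes are filled.

**Lemma 3.** *Let $X$ be infinite-dimensional, let $v\in X$ be a unit vector, let $a,\eta>0$, and let $\alpha$ be a countable successor ordinal. There is a balanced open set $\Omega\supset\{y\in X^*:|y(v)|<a\}$ such that:*

*(i) $O\subset(O\cap\Omega)^{[\alpha]}$ for every open $O\subset X^*$;*

*(ii) if $\beta<\alpha$ and $|y(v)|>a$, then $\operatorname{dist}(y,X^*\setminus\Omega^{[\beta]})\le\eta|y(v)|$.*

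*Proof.* Take a closed hyperplane of $X$ not containing $v$. By Rosenthal's $\ell_1$ theorem [R, D] and the Bessaga–Pełczyński selection principle, it contains a normalized basic sequence that is either weakly null or equivalent to the basis of $\ell_1$. Index this sequence as $(v_{j,n})_{j,n\in\mathbb N}$.

By Hahn–Banach, there are $M>0$ and biorthogonal functionals $e_{j,n}\in X^*$ with $e_{j,n}(v)=0$ and $\|e_{j,n}\|\le M$. In the $\ell_1$ case, enlarge $M$ so that every bounded array $(b_{j,n})$ equals $(h(v_{j,n}))$ for some $h\in X^*$ with $h(v)=0$ and $\|h\|\le M\sup|b_{j,n}|$.

On $G=\{y:y(v)\ne0\}$ define
$$w_{j,n}(y)=\operatorname{dist}\Big(2^j\operatorname{Re}\frac{y(v_{j,n})}{y(v)},\ \mathbb Z\Big).$$
These functions are weak\* continuous and invariant under nonzero scalars. For fixed $j$, they are Lipschitz, uniformly in $n$, on each set $\{\|y\|\le R,\ |y(v)|\ge r\}$ with $r>0$. Put
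$$H_{j,n}=\{y\in G:w_{j,n}(y)>\tfrac38,\ \sup_{m>n}w_{j,m}(y)<\tfrac18\},$$
and define $F_{j,n}$ in the same way with non-strict inequalities. Then $H_{j,n}$ is open, and $F_{j,n}$ is relatively weak\* closed in $G$. For fixed $j$, the $F_{j,n}$ are pairwise disjoint.

**Claim 1.** *For $y\in G$ and $k\in\mathbb N$, there is $y'$ that agrees with $y$ at $v$ and at all $v_{j,n}$ with $j\le k$, lies in no $F_{j,n}$ with $j>k$, and satisfies $\|y'-y\|\le M2^{-k}|y(v)|$.*

For each $j>k$ there is at most one $n$ with $y\in F_{j,n}$. If there is one, add $b_j\,y(v)e_{j,n}$ to $y$, where the real number $b_j$ satisfies $|b_j|\le2^{-j}$ and makes $w_{j,n}$ equal to $\frac14$. The resulting point is outside $F_{j,m}$ for $m\le n$ because $w_{j,n}=\frac14$, and for $m>n$ because $w_{j,m}\le\frac18$. Corrections for different $j$ do not interact, so summing them proves the claim.

**Claim 2.** *For $y\in G$ and $j\in\mathbb N$, there is a $\big(\bigcup_nH_{j,n}\big)$-bounded set $E$ with $y\in\overline E^{\,*}$, all of whose points are within $2M2^{-j}|y(v)|$ of $y$.*

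For large $n$, choose $h_n\in X^*$ with $\|h_n\|\le M2^{-j}|y(v)|$ such that:

- $h_n$ vanishes at $v$ and at every $v_{i,m}$, except possibly those with $i=j$ and $m\ge n$;
- $w_{j,n}(y+h_n)=\frac12$, and $w_{j,m}(y+h_n)\le\frac1{16}$ for $m>n$.

In the $\ell_1$ case this is possible by the choice of $M$. In the weakly null case $w_{j,m}(y)\to0$ as $m\to\infty$, so a multiple of $e_{j,n}$ works.

Let $h$ be a weak\* cluster point of $(h_n)$. It vanishes at $v$ and at every $v_{i,m}$. So the points $y_n=y+h_n-h$ have the same $w$-values as $y+h_n$, and they cluster weak\* at $y$. By the uniform Lipschitz property, $y_n+rB\subset H_{j,n}$ with $r>0$ independent of $n$. Take $E$ to be the set of these $y_n$.

**Definition of $\Omega$.** Define a tree $\Sigma\subset\mathbb N^{<\mathbb N}$ whose labels $\sigma$ are zero or successor ordinals. The root has label $\alpha$. Nodes with label $0$ have no children. If $\sigma(t)=\gamma+1$, then $t$ has children $t^\frown n$, $n\in\mathbb N$. Their labels all equal $\gamma$ if $\gamma$ is zero or a successor, and are successor ordinals increasing to $\gamma$ otherwise.

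Choose $k_0$ with $M2^{-k_0}\le\eta$, and pairwise disjoint infinite sets $J_t\subset\{j:j>k_0\}$ for $t\in\Sigma$. Put
$$G_\emptyset=G,\qquad G_{t^\frown n}=G_t\cap\bigcup_{j\in J_t}H_{j,n},\qquad \Omega=\{|y(v)|<a\}\cup\bigcup_{\sigma(t)=0}G_t.$$
Each $G_t$ is open and invariant under nonzero scalars. So $\Omega$ is open and balanced.

**Proof of (i).** We show by induction on $\sigma(t)$ that $O\cap G_t\subset(O\cap\Omega)^{[\sigma(t)]}$. This is clear if $\sigma(t)=0$.

Let $\sigma(t)=\gamma+1$ and $y\in O\cap G_t$. Choose $j\in J_t$ so large that $y+3M2^{-j}|y(v)|B\subset O\cap G_t$. By Claim 2, $y$ lies in the envelope of
$$O\cap G_t\cap\bigcup_nH_{j,n}\ \subset\ \bigcup_n(O\cap G_{t^\frown n})\ \subset\ (O\cap\Omega)^{[\gamma]}.$$
This completes the induction. Since $O\setminus G\subset\Omega$, the case $t=\emptyset$ gives (i).

**Proof of (ii).** For $k\in\mathbb N$ define weak\* closed sets
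$$W^k_\emptyset=\{|y(v)|\ge a\},\qquad W^k_{t^\frown n}=W^k_t\cap\bigcup_{j\in J_t,\ j\le k}F_{j,n}.$$
Let $S=\{|y(v)|\le a\}$ and
$$\Phi_\beta=S\cup\bigcup\{W_t^k:k\in\mathbb N,\ \sigma(t)\le\beta\}.$$
We claim that $\Omega^{[\beta]}\subset\Phi_\beta$ for $\beta\le\alpha$. The case $\beta=0$ and the limit steps are immediate.

Assume the inclusion for some $\beta<\alpha$. Let $E$ be bounded with $E+rB\subset\Omega^{[\beta]}$, and choose $k$ with $M2^{-k}\sup_{y\in E}\|y\|<r$. Let $y\in E\setminus S$. The point $y'$ of Claim 1 lies in $\Omega^{[\beta]}\setminus S$, hence in some $W_t^l$ with $\sigma(t)\le\beta$. Since $y'$ avoids all $F_{j,n}$ with $j>k$, it lies in $W_t^k$. Membership in $W_t^k$ depends only on coordinates at which $y$ and $y'$ agree. Hence $y\in W_t^k$.

As $\beta<\alpha$, we have $t=u^\frown n$ for some $u$ and $n$. Since $W_t^k\ne\emptyset$, the set $J_u$ meets $\{1,\dots,k\}$. Only finitely many $u$ have this property. For each of them there are two possibilities.

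- If $\sigma(u)\le\beta+1$, then $W^k_{u^\frown n}\subset W_u^k\subset\Phi_{\beta+1}$ for all $n$.
- If $\sigma(u)>\beta+1$, then only finitely many $n$ satisfy $\sigma(u^\frown n)\le\beta$.

So $E$ is covered by finitely many weak\* closed subsets of $\Phi_{\beta+1}$. Thus $\overline E^{\,*}\subset\Phi_{\beta+1}$, which completes the induction.

Finally, let $|y(v)|>a$ and apply Claim 1 with $k=k_0$. The point $y'$ lies neither in $S$ nor in any $W_t^l$ with $t\ne\emptyset$. So $y'\notin\Phi_\beta$ for $\beta<\alpha$, and $\|y'-y\|\le\eta|y(v)|$. ∎

### Proof of Theorem C

Fix a normalized basic sequence $(v_n)$ in $X$, with biorthogonal functionals $e_n\in X^*$ satisfying $\|e_n\|\le M$.

**(a)** Put $R=3M+1$ and
$$V_n=\{y:\|y\|<R,\ \sup_{m\ne n}|y(v_m)|<1\},\qquad V=\bigcup_nV_n.$$
The set
$$K=\{y:\|y\|\le R,\ \min(|y(v_m)|,|y(v_n)|)\le1\text{ for all }m\ne n\}$$
is weak\* closed, and $sK\subset V\subset K$ for $0<s<1$. Every $V$-bounded set lies in some $sV\subset sK$ with $s<1$. Hence $\widetilde V=V$.

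Let $(\alpha_n)$ list every successor ordinal $\le\alpha$ infinitely often. Let $\Omega_n$ be given by Lemma 3 for $v_n$, $a=1$, $\eta=1/n$ and $\alpha_n$. Define the bounded balanced open set
$$U=\bigcup_n(V_n\cap\Omega_n).$$
By (i), $V_n\subset U^{[\alpha_n]}$, so $U^{[\alpha]}=V=U^{[\alpha+1]}$. Since $V_m\subset\Omega_n$ for $m\ne n$, we also have $U\subset\Omega_n$ for every $n$.

Fix $\beta<\alpha$. Let $I_\beta=\{n:\alpha_n=\beta+1\}$ and $A=\{3e_n:n\in I_\beta\}$. Since $3e_n+B\subset V_n$, the set $A$ is $U^{[\beta+1]}$-bounded.

If $n\in I_\beta$, $y\in U^{[\beta]}$ and $|y(v_n)|>1$, then (ii) gives $\operatorname{dist}(y,X^*\setminus U^{[\beta]})\le R/n$. So every $U^{[\beta]}$-bounded set $E$ satisfies
$$\sup_{y\in E}|y(v_n)|\le1\quad\text{for all large }n\in I_\beta.\tag{2}$$
In particular $A\not\subset\overline E^{\,*}$. Thus $U^{[\beta]}$ is not boundedly regular and differs from $U^{[\beta+1]}$. So $U$ has length $\alpha$.

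In the complex case put
$$f(y)=\sum_{n\in I_\beta}\big(y(v_n)/2\big)^n,$$
a series of the kind used for unbounded sets in [CM]. By (2) it converges uniformly on $U^{[\beta]}$-bounded sets, so $f\in H_{w^*u}(U^{[\beta]})$. By the identity theorem, any holomorphic extension to the balanced set $U^{[\beta+1]}$ equals $(\lambda/2)^n$ at $\lambda e_n$ for $n\in I_\beta$ and $|\lambda|\le3$. It is therefore unbounded on $A$.

**(b)** Apply Lemma 3 with $v=v_1$, $a=1-\varepsilon$ and $\eta=\varepsilon/4$, and put $U=B\cap\Omega$. Then $(1-\varepsilon)B\subset U$. By (i) and $\widetilde B=B$, we have $U^{[\alpha]}=B$. Applying (ii) to a point with $\|y\|=y(v_1)=1-\varepsilon/2$ shows that $B\not\subset\Omega^{[\beta]}$ for $\beta<\alpha$.

**(c)** Let $Py=y-y(v_2)e_2$, and put
$$V=\{|y(v_2)|<1,\ \|Py\|<1\},$$
$$\Gamma_+=\{|y(v_2)|>\tfrac12|y(v_1)|\},\qquad \Gamma_-=\{|y(v_2)|<\tfrac12|y(v_1)|\}.$$
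The set $V$ is the open unit ball of an equivalent dual norm, so $\widetilde V=V$. Let $y_0=e_1/(2\|e_1\|)$. Choose $0<a<y_0(v_1)$, and $\eta>0$ with $y_0+\eta B\subset V\cap\Gamma_-$. Take $\Omega$ from Lemma 3 with $v=v_1$, and put
$$U=V\cap(\Gamma_+\cup\Omega).$$
This set is bounded, balanced and open. By (i), $U^{[\alpha]}=V$.

If $O$ is open and $\Gamma$ is weak\* open, then $\widetilde O\cap\Gamma\subset\widetilde{O\cap\Gamma}$. Indeed, each point of $\Gamma$ has a weak\* neighbourhood $\Gamma'$ with $\Gamma'+rB\subset\Gamma$ for some $r>0$, and we may intersect $O$-bounded sets with $\Gamma'$.

Since $U\cap\Gamma_-\subset\Omega$, induction gives $U^{[\beta]}\cap\Gamma_-\subset\Omega^{[\beta]}$. As $y_0(v_1)\le\frac12$, (ii) shows that $y_0+\eta B\not\subset U^{[\beta]}$ for $\beta<\alpha$. So $U$ has length $\alpha$.

Let $f\in H_{w^*u}(U)$. Its Taylor series $\sum_mQ_m$ at $0$ converges to $f$ pointwise on the balanced set $U$. By Cauchy's formula, each $Q_m$ is uniformly weak\* continuous on a small ball, hence on all bounded sets.

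For $0<r<1$, the set $E_r=\{|y(v_2)|=r,\ \|Py\|\le r\}$ is invariant under unimodular scalars. It is $(V\cap\Gamma_+)$-bounded, because $|y(v_1)|\le\|Py\|$. Cauchy's inequalities give $|Q_m|\le\sup_{E_r}|f|<\infty$ on $E_r$. The maximum principle for $\lambda\mapsto Q_m(Py+\lambda e_2)$ gives the same bound on $rV$. So the series converges uniformly on $r'V$ for $r'<r$. Since $r<1$ is arbitrary, its sum belongs to $H_{w^*u}(V)$ and extends $f$. ∎

**Remark.** Theorem 2.4 of [CM] asserts that, for bounded balanced $U$, functions of bounded type extend to functions of bounded type on the polynomial hull of $U$. Its proof assumes that $rU$ is $U$-bounded for $r<1$. This holds for convex $U$, but fails already for the sets in [GKM, Section 2].

Theorem C(a) shows that the assertion itself needs an additional hypothesis. Take $X^*$ to be Tsirelson's original reflexive space. There all continuous polynomials are weakly continuous on bounded sets [AAD], so the polynomial hull of $U$ contains $\widetilde U$. The function $f$ for $\beta=0$ is then a counterexample.

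## 5. Proofs of Theorems E and A

**The upper bound.** This is the usual stationarity argument. Let $K_{\beta,n}$ be the weak\* closure of $\{y:\|y\|\le n,\ y+\frac1nB\subset U^{[\beta]}\}$. For fixed $n$, these sets increase with $\beta$ and are closed in a space of weight at most $\kappa$. So they are eventually constant on $\kappa^+$, and by regularity of $\kappa^+$ this happens simultaneously for all $n$. Since $U^{[\beta+1]}=\bigcup_nK_{\beta,n}$, the length of $U$ is less than $\kappa^+$.

**Sums.** Let $F_i\subset Y_i^*$ be subspaces, and let $Y$ be the $\ell_1$-sum or the $c_0$-sum of the $Y_i$. Let $F\subset Y^*$ consist of the finitely supported vectors with coordinates in the $F_i$. The coordinate injections and projections are bounded and weak\* continuous. So, by induction on $\beta$:

- $F^{(\beta)}$ contains all finitely supported vectors with coordinates in the $F_i^{(\beta)}$;
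- every element of $F^{(\beta)}$ has its $i$-th coordinate in $F_i^{(\beta)}$.

In particular, if $F_i^{(\gamma)}=Y_i^*$ for all $i$, then $F^{(\gamma+1)}=Y^*$.

**Claim.** *For each $\gamma<\kappa^+$ there are a space $X_\gamma$ of density at most $\kappa$ and a subspace $E_\gamma\subset X_\gamma^*$ such that $E_\gamma^{(\gamma)}$ is not dense and $E_\gamma^{(\gamma+1)}=X_\gamma^*$.*

For $\gamma=0$ take $c_0\subset\ell_1^*$. For $\gamma>0$ we take an $\ell_1$-sum $(Y,F)$ in which $F_i^{(\gamma)}=Y_i^*$ for all $i$. It then remains to check that $F^{(\gamma)}$ is not dense.

If $\gamma$ is a limit, sum the pairs $(X_\beta,E_\beta)$, $\beta<\gamma$. Choose unit vectors $y_\beta\in X_\beta^*$ at distance at least $\frac12$ from $E_\beta^{(\beta)}$. Then $(y_\beta)_\beta$ is at distance at least $\frac12$ from $F^{(\gamma)}=\bigcup_{\beta<\gamma}F^{(\beta)}$.

If $\gamma=\beta+1$, choose a nonzero $g\in X_\beta^{**}$ annihilating $E_\beta^{(\beta)}$. Choose $f\in X_\beta^*$ and $v\in X_\beta$ with $g(f)=f(v)=1$. Let $Y_n$ be $X_\beta$ with the equivalent norm $\|x\|_n=\|x\|/n+|f(x)|$, and sum the pairs $(Y_n,E_\beta)$, $n\in\mathbb N$.

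Since $g-v\in(\ker f)^{\perp\perp}$, we have $\|g-v\|_n=\|g-v\|/n$. Hence $|y_n(v)|\le\|g-v\|\,\|y\|/n$ for $y\in F^{(\beta)}$. It follows that $y_n(v)\to0$ for every $y\in F^{(\gamma)}$. As $\sup_n\|v\|_n<\infty$, the same holds on the closure of $F^{(\gamma)}$. So this closure does not contain $(f,f,\dots)\in Y^*$. The claim is proved.

**Sharpness.** The ball $B$ has length $0$. Let $1\le\alpha<\kappa^+$, and let $(Y,F)$ be the $c_0$-sum of the pairs $(X_\gamma,E_\gamma)$, $\gamma<\alpha$. Finitely supported vectors are dense in $Y^*$. So $F^{(\beta)}$ is dense in $Y^*$ exactly when $\beta\ge\alpha$.

The space $Y$ is a quotient of $\ell_1(\kappa)$. Thus $Y^*$, with its norm and weak\* topologies, is a weak\* closed subspace of $\ell_1(\kappa)^*$. In $\ell_1(\kappa)^*$ put $U=F+B$. By (G2), $U^{[\beta]}=F^{(\beta)}+B$, and this equals $Y^*+B$ exactly when $\beta\ge\alpha$. So $U$ has length $\alpha$. This proves Theorem E. ∎

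**Proof of Theorem A.** The ball $B$ has length $0$, and in finite dimensions so does every open set. If $X$ is reflexive, then $C'=C$, so convex open sets have length $0$ by Lemma 1 and translation.

If $X$ is quasi-reflexive, absolutely convex open sets have length at most $1$ by Theorem D. If $g\in X^{**}\setminus X$ and $C=\{\lambda g:|\lambda|\le1\}$, then $C'=\{0\}$, so $U_C$ has length $1$.

The entries "all" follow from Theorems B and C(a). For separable $X$, all lengths are countable by Theorem E. ∎

## 6. Subspaces at limit ordinals

Suppose $X$ is not quasi-reflexive and contains an infinite-dimensional subspace with separable dual. Extending [O2], Silber [S2] proved that for every countable successor $\alpha$ there is a subspace $E\subset X^*$ with $E^{(\alpha)}$ proper and dense. He left the case of limit ordinals open.

The next result shows that his theorem fails at every countable limit ordinal. By (G2), it also shows that sets of the form $E+B$ cannot give the limit case of Theorem B for this space.

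**Proposition F.** *Let $X=\ell_1\oplus\ell_2$, let $\lambda$ be a countable limit ordinal, and let $E\subset X^*$ be a subspace. If $E^{(\lambda)}$ is dense, then $E^{(\beta)}=X^*$ for some $\beta<\lambda$.*

*Proof.* Let $C_\beta$ be the closed unit ball of $(E^{(\beta)})^\perp\subset X^{**}$. Then $U_{C_\beta}=E^{(\beta)}+B$, so $C_\beta'=C_{\beta+1}$ by (G2) and Lemma 1. Choose $\beta_n<\lambda$ increasing to $\lambda$. By density, $\bigcap_nC_{\beta_n}=\{0\}$. Let $P$ be the weak\* continuous projection of $X^{**}=\ell_1^{**}\oplus\ell_2$ onto $\ell_1^{**}$.

There is $n$ such that $\|Pg\|\le\frac12$ whenever $g\in C_{\beta_n}$ and $q(g)\le1/n$. Otherwise choose $g_n\in C_{\beta_n}$ and $x_n\in X$ with $\|Pg_n\|>\frac12$ and $\|g_n-x_n\|\to0$. Then $g_n\to0$ weak\*, so $x_n\to0$ weakly. The Schur property of $\ell_1$ gives $\|Px_n\|\to0$, a contradiction.

For this $n$ put $\gamma=\beta_n+1$. Then $\|Pg\|\le\frac12$ on $C_\gamma$, so $\mathrm{Id}-P$ embeds $(E^{(\gamma)})^\perp$ isomorphically into $\ell_2$. The closed convex sets $\{g\in C_\gamma:q(g)\le\varepsilon\}$ are therefore weakly compact, and hence weak\* closed. Thus $C_{\gamma+1}=C_\gamma\cap X$, which is $\{0\}$ because $E$ is weak\* dense. So $E^{(\gamma+1)}$ is dense and $E^{(\gamma+2)}=X^*$. ∎

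**Remark.** Question 6.4 of [GKM] asks whether, for an (absolutely) convex open set $A$, all the sets $A+rB$ are boundedly regular exactly when $A^{(1)}=\overline A^{\,*}$. A negative answer already follows from that paper. Its Example 4.4 gives a subspace $E\subset c_0^*$ with $E^{(1)}$ proper and dense. Then $A=E+B$ satisfies $A^{(1)}=c_0^*$. By its Proposition 4.5, $E+sB$ can be boundedly regular only if $E^{(1)}=c_0^*$. So no set $A+rB=E+(1+r)B$ is boundedly regular.
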